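\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Rzd}{\Rz^{3\times3}_{\rm dev}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\uD}{u^{\rm Dir}}
\newcommand{\GD}{\Gamma_{\rm Dir}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title{\Large Existence and non-existence of quasi-static evolutions\\ for shape-memory materials without gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
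\maketitle

\begin{abstract}
The three-dimensional isothermal Souza--Auricchio model is usually analyzed with a gradient term of weight $\nu$ and a smoothing of the inelastic energy at scale $\rho$. We show that it has an energetic solution for all data if and only if $(\rho,\nu)\neq(0,0)$. For $\rho>0$ the gradient term can be removed, and space-time discretizations converge strongly along subsequences as $\nu$, the time step, and the mesh size tend to zero. For $\rho=\nu=0$ and von Mises dissipation we construct loads for which no solution exists on any time interval. For $\rho=0$ uniqueness fails, already for the constitutive relation.
\end{abstract}

\section{Introduction}

Shape-memory alloys recover large strains by means of a stress-induced phase transformation. In the model of {\sc Souza et al.} \cite{Souza} and {\sc Auricchio \& Petrini} \cite{AP}, this transformation is described by a deviatoric strain $z$. The stored energy density is
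\begin{equation}\label{W}
W_{\rho,\nu}=\tfrac12\C(\epsi(u)-z):(\epsi(u)-z)+F_\rho(z)+\tfrac\nu2|\nabla z|^2 ,
\end{equation}
and $z$ evolves by a rate-independent flow rule with dissipation density $D(\dot z)$. Here
\[
F_0(z)=c_1|z|+c_2|z|^2+I(z),
\]
where $I$ is the indicator function of the ball $\{|z|\le c_3\}$, and $F_\rho$, $\rho>0$, is a smooth substitute for $F_0$. The model of \cite{Souza} has $\rho=\nu=0$ and $D=R|\cdot|$.

The analysis of this model is due to {\sc Auricchio, Mielke, \& Stefanelli} \cite{AMS}. For fixed $\nu>0$ they prove existence \cite[Thm.~6.1]{AMS} and convergence of approximations with respect to $\rho$, the time step $\tau$, and the mesh size $h$ \cite[Thm.~7.8]{AMS}. For $\rho,\nu>0$ uniqueness follows from {\sc Mielke \& Theil} \cite{MT}, and convergence rates were obtained by {\sc Mielke et al.} \cite{MPPS}. Existence for $\nu=0$ and uniqueness for $\rho=0$ are left open in \cite{AMS}, and we know of no later answer; see \cite{GS} for a survey. The difficulty for $\nu=0$ is that nothing prevents $z$ from oscillating in space. For related models with non-quadratic convex energy and no gradient term, {\sc Kraynyukova \& Nesenenko} \cite{KN} obtain measure-valued solutions. The non-existence result of {\sc Krej\v c\'\i\ \& Stefanelli} \cite{KS} concerns a different problem, the thermomechanically coupled wire.

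We answer both questions. The first result holds for every dissipation density allowed in \cite{AMS}. The other two hold for $D=R|\cdot|$ and all values of the material parameters.
\begin{description}
\item[\quad(existence and convergence for $\rho>0$)] The problem with $\nu=0$ has a solution. Up to subsequences, the approximations converge strongly to such a solution as $(\nu,\tau,h)\to(0,0,0)$ (Theorem \ref{conv}).
\item[\quad(non-uniqueness for $\rho=0$)] The constitutive relation may have several solutions, and so may the quasi-static problem for every $\nu\ge0$ (Theorem \ref{nonuniq}).
\item[\quad(non-existence for $\rho=\nu=0$)] There are data satisfying the assumptions of \cite{AMS} for which no solution exists, not even locally in time (Theorem \ref{nonex}).
\end{description}
Together with \cite[Thm.~6.1]{AMS}, this shows that \emph{the problem is solvable for all data exactly when $(\rho,\nu)\ne(0,0)$}. In particular, no convergence theorem can cover the remaining corner $\rho=\nu=0$. We do not decide whether solutions are unique for $\rho>0$, $\nu=0$.

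The positive result combines three classical ideas: relative energy \cite{Dafermos}, localization by compensated compactness \cite{Murat}, and the propagation of strong convergence through an inequality for the defect \cite{Lions}. The counterexamples rest on an instability at the sphere $|z|=c_3$. A material point that hits the sphere at a small angle and leaves it at a larger one magnifies differences in its distance from the sphere. Infinitely many such loading cycles can accumulate at $t=0$. Elastic interaction then allows us to program a feedback that forces oscillations on all scales. The outcome is reminiscent of the failure of Peano's theorem in infinite dimensions \cite{Godunov}.

Section \ref{math} fixes the setting and Section \ref{limit} treats $\rho>0$. The loading cycles are analyzed in Section \ref{cycles}. They are applied to the constitutive relation in Section \ref{constitutive} and to the evolution problem in Section \ref{evolution}.

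\section{Mathematical formulation}\label{math}

\paragraph{Tensors and reference configuration.} The space $\Rzd$ of symmetric trace-free tensors has the scalar product $a:b$. The elasticity tensor $\C$ is constant, symmetric, and positive definite, and it leaves $\Rzd$ invariant. The set $\Omega\subset\Rz^3$ is a bounded Lipschitz domain and $\GD\subset\partial\Omega$ has positive surface measure. We let $\mathcal U=\{v\in H^1(\Omega;\Rz^3): v=0\text{ on }\GD\}$ and write $\|\cdot\|_p$ for $L^p$ norms.

\paragraph{Stored energy and dissipation.} The constants $c_1,c_2,c_3$ are positive. For $\rho>0$ we assume, as in \cite{AMS}, that $\nabla^2F_\rho$ is bounded and Lipschitz continuous and that $\nabla^2F_\rho\ge c_2$. The function $D$ is convex, positively $1$-homogeneous, and positive away from $0$. We set $\W_{\rho,\nu}=\int_\Omega W_{\rho,\nu}$ and $\D=\int_\Omega D$.

\paragraph{State space and loads.} Let $\Y^0=\mathcal U\times L^2(\Omega;\Rzd)$ and, for $\nu>0$, let $\Y^\nu=\mathcal U\times H^1(\Omega;\Rzd)$. The norms are given by
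\[
\|(v,z)\|_{\Y^\nu}^2=\|v\|_{H^1}^2+\|z\|_2^2+\nu\|\nabla z\|_2^2 .
\]
The data are a boundary displacement $\uD\in C^1([0,T];H^1(\Omega;\Rz^3))$, a body force $f\in W^{1,1}(0,T;L^2(\Omega;\Rz^3))$, and a traction $f_{\rm tr}\in W^{1,1}(0,T;L^2(\partial\Omega\setminus\GD;\Rz^3))$. With $v=u-\uD$, they define $L\in W^{1,1}(0,T;(\Y^0)')$ by
\[
\lan L,(v,z)\ran=\int_\Omega f\cdot v+\int_{\partial\Omega\setminus\GD}f_{\rm tr}\cdot v-\int_\Omega\C\epsi(\uD):(\epsi(v)-z).
\]

\paragraph{Energetic solutions.} Put $\mathcal E(t,y)=\W_{\rho,\nu}(y)-\lan L(t),y\ran$. A state $y=(v,z)$ is \emph{stable} at time $t$ if $\mathcal E(t,y)\le\mathcal E(t,\hat y)+\D(\hat z-z)$ for all $\hat y=(\hat v,\hat z)\in\Y^\nu$. An \emph{energetic solution} is a curve of stable states such that, for all $t$,
\[
\mathcal E(t,y(t))+{\rm Diss}_\D(z,[0,t])=\mathcal E(0,y(0))-\int_0^t\lan\dot L,y\ran ,
\]
where ${\rm Diss}_\D$ is the variation with respect to $\D$.

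We use two standard consequences of uniform convexity \cite[Secs.~3, 6]{AMS}, \cite[Sec.~3.4]{MR}. First, every energetic solution is absolutely continuous, and
\begin{equation}\label{rate}
\|\dot y\|_{\Y^\nu}\le C\|\dot L\|_{(\Y^0)'}\quad\text{a.e.},
\end{equation}
with $C$ independent of $\nu$. Second, for $\rho>0$ an absolutely continuous curve is an energetic solution if and only if
\begin{align}
\lan {\rm D}\W_{\rho,\nu}(y)-L,\hat y\ran+\D(\hat z)&\ge0\quad\text{for all $t$ and all }\hat y\in\Y^\nu,\label{S}\\
\lan {\rm D}\W_{\rho,\nu}(y)-L,\dot y\ran+\D(\dot z)&=0\quad\text{for a.e. }t.\label{E}
\end{align}

\paragraph{State space approximation.} Let $\Y_h\subset\Y^1$, $h>0$, be finite-dimensional subspaces whose distance from each element of $\Y^1$ tends to $0$ with $h$. We assume the discrete commutator property: for each $\varphi\in C^\infty(\overline\Omega)$ there are $c_\varphi(h)\to0$ such that
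\begin{equation}\label{comm}
\inf_{\hat y\in\Y_h}\|\varphi y-\hat y\|_{\Y^\nu}\le c_\varphi(h)\|y\|_{\Y^\nu}\qquad\forall y\in\Y_h,\ \nu\in[0,1].
\end{equation}
This holds for Lagrange finite elements on shape-regular meshes \cite{Bertoluzza}. For $h=0$ the whole space $\Y^\nu$ is used.

\section{The limit $\nu\to0$}\label{limit}

Fix $\rho>0$ and a state $y_0=(v_0,z_0)\in\Y^0$ that is stable at $t=0$ for $\nu=0$. Let $\nu_k,\tau_k,h_k\ge0$ tend to $0$. Denote the corresponding state space, energy, and norm by $\Y_k$, $\W_k$, and $\|\cdot\|_{(k)}$. For $\tau_k>0$ take a partition $(t_i)$ of diameter $\tau_k$, set $z^{-1}=z_0$, and let
\begin{equation}\label{scheme}
y^i=\operatorname*{arg\,min}_{y\in\Y_k}\big(\W_k(y)-\lan L(t_i),y\ran+\D(z-z^{i-1})\big),\qquad i\ge0 .
\end{equation}
Let $y_k$ be the piecewise affine interpolant. For $\tau_k=0$ let $y_k$ be any energetic solution in $\Y_k$ starting from $y^0$.

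\begin{theorem}[Existence and convergence for $\rho>0$]\label{conv}
There are a subsequence and an energetic solution $y$ for $\nu=0$, with $y(0)=y_0$, such that
\[
\sup_{t\in[0,T]}\big(\|y_k(t)-y(t)\|_{\Y^0}+\sqrt{\nu_k}\,\|\nabla z_k(t)\|_2\big)\to0 .
\]
In particular, the problem with $\nu=0$ has a solution.
\end{theorem}

\begin{proof}
Write $F=F_\rho$ and $\sigma_k=\C(\epsi(v_k)-z_k)$, and let $W_k(t)$ be the energy density of $y_k(t)$. A gradient term with coefficient $\nu_k=0$ is understood to be absent.

\emph{Step 1: weak limits.} By density and a diagonal argument, each $\hat y\in\Y^0$ is the limit of some $\hat y_k\in\Y_k$ with $\nu_k\|\nabla\hat z_k\|_2^2\to0$. Use such a sequence for $y_0$ as a competitor in \eqref{scheme} with $i=0$. Stability of $y_0$ and uniform convexity then give $y_k(0)\to y_0$ and $\nu_k\|\nabla z_k(0)\|_2^2\to0$.

The minimizers $y^i$ satisfy \eqref{S} in $\Y_k$. For $i\ge1$ they satisfy \eqref{E} with $y^i-y^{i-1}$ in place of $\dot y$. Testing \eqref{S} at $t_{i-1}$ with this increment and subtracting yields
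\[
\|y^i-y^{i-1}\|_{(k)}\le C\|L(t_i)-L(t_{i-1})\|.
\]
For $\tau_k=0$ we have \eqref{rate}. So $\|y_k\|_{(k)}$ is bounded and $\|\dot y_k\|_{(k)}$ is equi-integrable. The differentials ${\rm D}\W_k$ are uniformly Lipschitz. Hence $\Xi_k={\rm D}\W_k(y_k)-L$ is bounded, and for some $\epsilon_k\to0$
\begin{equation}\label{approx}
\lan\Xi_k,\hat y\ran+\D(\hat z)\ge-\epsilon_k\|\hat y\|_{(k)}\ \ \forall\hat y\in\Y_k,\qquad
\lan\Xi_k,\dot y_k\ran+\D(\dot z_k)\le\epsilon_k\|\dot y_k\|_{(k)} .
\end{equation}

Along a subsequence, $y_k(t)\rightharpoonup y(t)$ in $\Y^0$ and $\nabla F(z_k(t))\rightharpoonup\eta(t)$ in $L^2$ for all $t$. Moreover $\dot y_k\rightharpoonup\dot y$ in $L^1(0,T;\Y^0)$ and $v_k\to v$ in $C([0,T];L^2)$. With $\sigma=\C(\epsi(v)-z)$, the first inequality in \eqref{approx} gives
\begin{equation}\label{limS}
\int_\Omega\big(\sigma:(\epsi(\hat v)-\hat z)+\eta:\hat z\big)-\lan L,\hat y\ran+\D(\hat z)\ge0\qquad\forall\hat y\in\Y^0 .
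\end{equation}

\emph{Step 2: a local energy inequality.} Let $\varphi\in C^\infty(\overline\Omega)$ with $0\le\varphi\le1$. By \eqref{comm} we may test the first inequality in \eqref{approx} with $(1-\varphi)\dot y_k$, up to an error $o(1)\|\dot y_k\|_{(k)}$. Subtract the result from the second inequality. Since $\D(\dot z_k)=\D(\varphi\dot z_k)+\D((1-\varphi)\dot z_k)$, we obtain
\[
\frac{d}{dt}\int_\Omega\varphi W_k+\int_\Omega\sigma_k:(\dot v_k\otimes\nabla\varphi)-\lan L,\varphi\dot y_k\ran+\D(\varphi\dot z_k)\le o(1)\|\dot y_k\|_{(k)} .
\]
Here we absorbed the flux of the gradient term, which is at most $C\nu_k\|\nabla z_k\|_2\|\dot z_k\|_2\le C\sqrt{\nu_k}\|\dot y_k\|_{(k)}$.

Integrate in time. The second term converges: after an integration by parts in time, it consists of products of weakly and strongly convergent sequences. If $W(t)$ is the energy density of $y(t)$, lower semicontinuity of the dissipation gives
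\begin{equation}\label{loc}
\limsup_k\int_\Omega\varphi W_k(t)\le\int_\Omega\varphi W(0)-\int_0^t\Big(\int_\Omega\sigma:(\dot v\otimes\nabla\varphi)-\lan L,\varphi\dot y\ran+\D(\varphi\dot z)\Big).
\end{equation}
Now use \eqref{limS} with $\hat y=\varphi\dot y$ and the chain rule for $W$. This gives
\[
\limsup_k\int_\Omega\varphi\,(W_k(t)-W(t))\le\int_\Omega\varphi J(t),\qquad J(t,x):=\int_0^t|\eta-\nabla F(z)|\,|\dot z|\,dt' .
\]
Note that $J(T)\in L^1(\Omega)$. By uniform convexity and weak convergence,
\begin{equation}\label{defect}
\limsup_k\int_\Omega\varphi\big(|\epsi(v_k-v)|^2+|z_k-z|^2+\nu_k|\nabla z_k|^2\big)(t)\le C\int_\Omega\varphi J(t).
\end{equation}

\emph{Step 3: the defect vanishes.} We have
\[
|\nabla F(z_k)-\nabla F(z)-\nabla^2F(z)(z_k-z)|\le C|z_k-z|^2,
\]
and the linear term tends weakly to $0$. Hence \eqref{defect} gives $|\int\varphi\,(\eta-\nabla F(z))|\le C\int\varphi J$ for all $\varphi$ as above. It follows that $|\eta-\nabla F(z)|\le CJ$ a.e.

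Thus, for a.e.\ $x$, we have $\partial_tJ\le C|\dot z|J$, $J(0,x)=0$, and $\dot z(\cdot,x)\in L^1(0,T)$. Gronwall's lemma, applied at each such $x$, gives $J=0$. Now \eqref{defect} with $\varphi=1$, Korn's inequality, and equicontinuity give the asserted convergence.

As $\eta=\nabla F(z)$, inequality \eqref{limS} is \eqref{S}. The left side of \eqref{E} is nonnegative by \eqref{S}, and its integral is nonpositive by \eqref{loc} with $\varphi=1$. So \eqref{E} holds.
\end{proof}

\section{Loading cycles}\label{cycles}

From now on $\rho=0$ and $D=R|\cdot|$. Dividing the energy by $R$, we take $R=1$. In this section $\nu=0$, the boundary of $\Omega$ is smooth, and $\GD=\partial\Omega$.

\paragraph{Pointwise formulation.} For $r\in L^2(\Omega;\Rzd)$ let $u_r\in H^1_0$ minimize $\int_\Omega\C(r-\epsi(u)):(r-\epsi(u))$, and set $Ar=(\C(r-\epsi(u_r)))_{\rm dev}$. The operator $A$ is symmetric, and $\lan Ar,r\ran$ is the minimum value. By elliptic regularity \cite{GM}, $A$ is bounded on $L^p$ for $1<p<\infty$, and its kernel is smooth off the diagonal of $\Omega\times\Omega$.

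We generate the data from a reference pair $(\bar u,\bar z)$, with $\bar z$ close to the sphere $|z|=c_3$, by setting
\begin{equation}\label{data}
\bar\sigma=\C(\epsi(\bar u)-\bar z),\qquad \uD=\bar u,\qquad f=-\operatorname{div}\bar\sigma .
\end{equation}
Let $(u,z)$ be any energetic solution, with stress $\sigma=\C(\epsi(u)-z)$, and put $r=z-\bar z$. Equilibrium gives $\sigma_{\rm dev}=\bar\sigma_{\rm dev}-Ar$.

Let $\hat z=z/|z|$ and let $\zeta(z)=c_1\hat z+2c_2z$ be the gradient of $F^{\rm s}(z)=c_1|z|+c_2|z|^2$. Where $z=0$, let $\zeta(z)$ stand for the projection of $\sigma_{\rm dev}$ onto the ball of radius $c_1$, and let $\hat z$ be any unit tensor. Define
\[
Y=\sigma_{\rm dev}-\zeta(z),\qquad\bar Y=\bar\sigma_{\rm dev}-\zeta(\bar z),\qquad w=Y-\bar Y=-Ar-\zeta(z)+\zeta(\bar z).
\]
Then $\|w\|_2\le C\|r\|_2$. Further, let $\lambda=(Y:\hat z)_+1_{\{|z|=c_3\}}$ and $X=Y-\lambda\hat z$, so that $X$ is the element of least norm in $\sigma_{\rm dev}-\partial F_0(z)$.

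By convexity, stability is equivalent to equilibrium together with $|X|\le1$. We have $\hat z:\dot z=0$ a.e.\ on $\{|z|=c_3\}$ and $\dot z=0$ a.e.\ on $\{z=0\}$. So the differentiated energy balance reads $\int|\dot z|=\int X:\dot z$. Consequently
\begin{equation}\label{flow}
|X|\le1,\qquad\dot z=|\dot z|X,\qquad Y:\dot z=|\dot z|,\qquad|Y|^2\le1+\lambda^2 .
\end{equation}

\paragraph{Geometry.} Fix orthonormal vectors $\mathbf e_1,\mathbf b$ and set $e=(\mathbf e_1\otimes\mathbf b+\mathbf b\otimes\mathbf e_1)/\sqrt2$. Since $\C e:e>0$, the matrix $\C e$ annihilates neither vector. We can therefore choose Cartesian axes $\mathbf e_1,\mathbf e_2,\mathbf e_3$ with $(\C e)\mathbf e_i\ne0$ for all $i$. Fix a unit tensor $n\in\Rzd$ orthogonal to $e$, and put
\[
z_*=c_3n,\qquad\kappa=2c_2+c_1/c_3,\qquad e_\vt=\frac{e+\vt n}{\sqrt{1+\vt^2}},\qquad\A\xi=e:A(\xi e).
\]
Thus $e$ is tangent to the sphere at $z_*$, and $\nabla\zeta(z_*)e=\kappa e$.

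Choose the origin and $c>0$ with $[-2c,2c]^3\subset\Omega$. Construct a Cantor set $\mathcal C\subset[0,c]$ by removing from each interval of generation $i\ge0$ its open middle part of relative length $16^{-i-1}$. The set $S=\mathcal C^3$ has positive measure. A \emph{cell of level $k$} is a set $S\cap(I_1\times I_2\times I_3)$, where $I_1$ has generation $2k$ and $I_2,I_3$ have generation $k$. The $16^k$ cells of level $k$ are compact, disjoint, and of equal measure.

The Lipschitz function $\delta(x)=\sum_i\dist(x_i,\mathcal C)$ vanishes exactly on $S$, and
\begin{equation}\label{thin}
|\{x\in\Omega:0<\delta\le t\}|\le Ct+C\sum_{i\ge0}2^i\min(t,32^{-i})\le Ct^{4/5}\qquad(t\le1).
\end{equation}
Let $\phi(x)=-\beta_0\sum_i\big(\int_0^{x_i}\dist(\cdot,\mathcal C)\big)(\C e)\mathbf e_i$ and $\mathfrak b=(\C\epsi(\phi))_{\rm dev}$. Then $|\mathfrak b|\le C\beta_0\delta$ and $e:\mathfrak b\le-\beta_0\delta/C$. For small fixed $\beta_0>0$ there is therefore $c_*>0$ with
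\begin{equation}\label{bias}
|Y'+\mathfrak b|\le|Y'|-2c_*\delta\qquad\text{for all $Y'$ in a fixed neighborhood of }e .
\end{equation}

For a cell $Q$ let $\mathcal K_Q=\kappa+1_Q\A1_Q$, acting on functions on $Q$. There is $p\in(1,2)$ such that $\mathcal K_Q^{-1}$ is bounded on $L^p(Q)$ uniformly in $Q$. This is Meyers' argument \cite{Meyers}: if $0\le\A\le M_0$ on $L^2$, the Riesz--Thorin theorem gives $\|M_0-\A\|_{L^p\to L^p}<M_0+\kappa$ for $p$ near $2$, and a Neumann series applies. Define
\[
\RR_Q\xi=\mathcal K_Q^{-1}1_Q\A(1_{S\setminus Q}\xi),
\]
extended by zero off $Q$. Since $\dist(Q,S\setminus Q)>0$, this operator is bounded from $L^1(S)$ to $L^2(Q)$.

\paragraph{Steps.} A \emph{step} is a map of $L^1(S;[0,\infty))$ into itself of the form
\[
\Phi(\xi)=\big(b-a\xi+\beta\,\RR_Q(1_P\xi)\big)_+ .
\]
Here $a\in\{1,2\}$, $\beta\in\Rz$, the function $b$ is constant on the cells of some level, and one of the following holds:
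\begin{itemize}
\item the step is \emph{local}: $P=Q=\emptyset$, $\beta=0$, and $0\le b\le1$;
\item the step is \emph{nonlocal}: the \emph{source} $P$ and the \emph{target} $Q$ are disjoint cells.
\end{itemize}
Every step is Lipschitz in $L^1$. The local step $\xi\mapsto(1-\xi)_+$ is called the \emph{reversal}.

For each step fix a level on whose cells $Z$ the functions $b,1_P,1_Q$ are constant. Fix also a smooth partition of unity $(\chi_Z)$ on $\overline\Omega$ with $\chi_Z=1$ near $Z$. The step has \emph{size at most $M$} if $M$ bounds $\|b\|_\infty$, $|\beta|$, $\|\RR_Q\|_{L^1\to L^1}$, and $\sum_Z\|\chi_Z\|_{C^2}$, and if the interiors of the sets $\{\chi_Z=1\}$ cover $\{\delta<1/M\}$. Every step has finite size.

Finally, set
\[
t_j=2^{-j},\qquad d_j=\exp(-0.99^{-j}),\qquad\Lambda_j=\log(1/d_{j+1}).
\]
Then $d_j=d_{j+1}^{0.99}$ and $\sum_j1/\Lambda_j<\infty$. For a solution we define the \emph{depth} $q=c_3-|z|\ge0$ and its rescaling $\xi_j=q(t_j)|_S/d_j$.

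\begin{proposition}[Realization of steps]\label{prop}
There are $j_0$ and $C$, depending only on $\Omega$ and the material, with the following property. Let $\Phi_j$, $j\ge j_0$, be steps of size at most $\Lambda_j$, no two consecutive ones being nonlocal. Then there exist $\uD\in C^1([0,t_{j_0}];H^1)$, $f\in W^{1,1}(0,t_{j_0};L^2)$, and a stable initial state with $z_0=z_*$, such that every energetic solution on an interval $[0,T']$ satisfies
\begin{equation}\label{real}
\|\xi_j-\Phi_j(\xi_{j+1})\|_{L^1(S)}\le C/\Lambda_j\qquad\text{whenever }t_j\le T'\le t_{j_0} .
\end{equation}
\end{proposition}

The step $\Phi_j$ is realized by a cycle occupying $[t_{j+1},t_j]$. Within this cycle we write
\begin{gather*}
d=d_{j+1},\quad d'=d^{0.99},\quad\Lambda=\Lambda_j,\quad s=d^{0.7},\quad\mu=s\Lambda^3,\quad m=d^{0.35},\\
\omega=1\ \text{ on }P,\qquad\omega=\Lambda^{-3}\ \text{ on }S\setminus P .
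\end{gather*}
The symbol $\lesssim$ hides a factor $C\Lambda^C$, and $O_1(\epsilon)$ denotes a function on $S$ with $L^1$ norm $\lesssim\epsilon$. We take $j_0$ so large that positive powers of $d$ absorb such factors. A sum of positive powers of $d_{i+1}$ over $i\ge j$ is then controlled by its first term.

\paragraph{The cycle on $S$.} We prescribe $\bar Y$ and $\bar z=z_*+\ell e$, where $\bar Y$ and $\ell$ are constant on each cell $Z$. A point is \emph{idle} while $|\bar Y|\le1-m$ and $\dot\ell=0$. A \emph{stroke} with slope $\vt$ and travel $l$ has three parts:
\begin{itemize}
\item[(i)] $\bar Y$ moves radially from $(1-m)e_\vt$ to $e_\vt$;
\item[(ii)] $\ell$ increases by $l$ while $\bar Y=e_\vt$, both $\ell$ and $\vt$ being affine functions of one parameter in $[0,1]$;
\item[(iii)] $\bar Y$ returns radially to modulus $1-m$.
\end{itemize}
Points of $S$ not taking part in a stroke are idle. Before, between, and after the strokes all points are idle and $\bar Y$ moves along segments. The cycle starts at $\bar Y=(1-d^{0.35})e$, ends at $\bar Y=(1-(d')^{0.35})e$, and contains four strokes.
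\begin{enumerate}
\item On $S$, with slope $d^{0.3}/\omega$ and no travel. In place of (ii), $|\bar Y|$ rises from $1$ to $1+\mu$ and returns to $1$.
\item On $Q$, with travel $d^{0.68}$ and slope going from $\vt_1=-ad'/(s\omega)$ to $\vt_2=\vt_1-\beta1_Qd'/s$.
\item On $S$, with travel $d^{0.68}$ and slope going from $\vt_2$ to $0$.
\item On $S$, with travel $l=d^{0.52}-(1+1_Q)d^{0.68}$ and constant slope $\vt_4=(\bar q-d'b)/l$. Here $\bar q=-\int\vt\,d\ell$, the integral being taken over strokes 2 and 3.
\end{enumerate}
Stroke 1 drives $z$ to the sphere and converts depth into tangential displacement. Strokes 2 and 3 convert it back with a gain; during stroke 2 the target responds to the stress generated by the source. Stroke 4 removes the offset $\bar q$ and takes a positive part.

All slopes are $\lesssim d^{0.29}$. Since $|\beta|\le\Lambda$, we have $\vt\le0$ in strokes 2 and 3. Moreover $\bar q\lesssim d^{0.97}$ and $|\vt_4|\lesssim d^{0.45}$. Every cell travels $d^{0.52}$ in total. We may thus take $\ell(t_j)=\sum_{i\ge j}d_{i+1}^{0.52}$, and then $\ell$ and $\bar Y$ are constant on $S$ at the times $t_j$. The boundedly many pieces of the cycle are traversed in equal times, with zero speed at their ends.

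\paragraph{Extension to $\Omega$.} Let the subscript $Z$ denote values on a cell, and put
\[
\Gamma_Z=\bar z_Z+\C^{-1}(\bar Y_Z+\zeta(\bar z_Z)),\qquad\tilde\ell=\sum_Z\chi_Z\ell_Z.
\]
Take a smooth $\psi$ with $0\le\psi\le1$, $\psi=1$ on $[0,K]$, and $\psi=0$ on $[2K,\infty)$, where $K$ is a large constant. Define
\[
\bar u=\phi+\sum_Z\chi_Z\,\Gamma_Zx,\qquad\bar z=z_*+\tilde\ell\,\psi(\delta/\tilde\ell)\,e .
\]
These fields are continuous across the times $t_j$, and they produce the prescribed $\bar Y$ on $S$.

On $\mathcal N=\{\delta<1/\Lambda\}$ we have $\bar Y=\bar Y_Z+\mathfrak b+O(\delta/K)$ for the nearby cell $Z$. Off $\mathcal N$ we have $\bar z=z_*$ and $|\bar Y-e-\mathfrak b|\lesssim d^{0.29}$. Let $\pi(t)\in[0,\mu]$ be the excess of $|\bar Y_Z|$ over $1$; it vanishes outside stroke 1. For $K$ large, \eqref{bias} gives
\begin{equation}\label{Y0}
\bar Y=\bar Y^0+\pi1_{\mathcal N}e_\vt,\qquad|\bar Y^0|\le1-c_*\delta\quad\text{in }\Omega ,
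\end{equation}
where $\vt$ is the slope of the nearby cell.

Off $S$, the field $\bar z-z_*$ is supported in $\{0<\delta\le2K\tilde\ell\}$. By \eqref{thin}, over one cycle,
\begin{equation}\label{gapz}
\int\|\dot{\bar z}\|_{L^2(\Omega\setminus S)}\,dt\lesssim d^{0.52\cdot1.4}=d^{0.728},\qquad
\int\|\nabla\dot{\bar z}\|_2\,dt\le C\sum_Z\int\dot\ell_Z\,\ell_Z^{-3/5}dt\lesssim d^{0.2}.
\end{equation}
The variation of $\bar u-\phi$ in $C^2(\overline\Omega)$ over the cycle is $\lesssim d^{0.29}$, and $\epsi(\phi)$ is Lipschitz. So the data \eqref{data} have the stated regularity, up to and including $t=0$. At $t=0$ we have $\bar z=z_*$ and $\bar Y=e+\mathfrak b$. Hence $(\bar u(0),z_*)$ is stable, and we take it as the initial state.

\begin{proof}[Proof of Proposition \ref{prop}]
Write $\xi=\xi_{j+1}$, $\xi'=\xi_j$, $r_e=r:e$, and $r_n=r:n$.

\emph{Step 1: energy.} The relative energy
\[
H=\int_\Omega\big(F^{\rm s}(z)-F^{\rm s}(\bar z)-\zeta(\bar z):r\big)+\tfrac12\lan Ar,r\ran
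\]
is comparable to $\|r\|_2^2$, and $H(0)=0$. Put $\dd=|\dot z|-\bar Y^0:\dot z\ge0$. We have $|\zeta(z)-\zeta(\bar z)-\nabla\zeta(\bar z)r|\le C|r|^2$, so \eqref{flow} and \eqref{Y0} give
\begin{equation}\label{Hdot}
\dot H+\int_\Omega\dd\le\pi\int_{\mathcal N}e_\vt:\dot z+\int_\Omega w:\dot{\bar z}+C\|\dot{\bar z}\|_\infty\|r\|_2^2 .
\end{equation}

Let $r_*=\sup_{[0,t_j]}\|r\|_2$. The reference is at rest during stroke 1. After an integration by parts in time, the term with $\pi$ thus contributes at most $C\mu r_*$. The part of $\int w:\dot{\bar z}$ off $S$ is controlled by \eqref{gapz}. At points of $S$ with $\dot\ell>0$ we have $\bar Y=e_\vt$, and
\[
w:e=-\sqrt{1+\vt^2}\,g-\vt\,w:n,\qquad g:=-w:e_\vt=1-Y:e_\vt\ge-\lambda^2/2 .
\]
At such points $\lambda\le\vt_++C(|w|+|r|+\ell)$, where $\vt_+\lesssim d^{0.45}$ and $\ell\lesssim d^{0.52}$. Also $\int\|\vt\dot\ell\|_\infty dt\lesssim d^{0.97}$. Integrating \eqref{Hdot} over this and all earlier cycles, we find
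\[
r_*^2+\int_0^{t_j}\Big(\int_\Omega\dd+\int_S|g|\dot\ell\Big)\lesssim r_*\,d^{0.7}+d^{0.52}\,(r_*^2+d^{0.9}).
\]
Therefore
\begin{equation}\label{energy}
\sup_{[0,t_j]}\|r\|_2\lesssim d^{0.7},\qquad\int_0^{t_j}\Big(\int_\Omega\dd+\int_S|g|\dot\ell\Big)\lesssim d^{1.4},\qquad\|r(t_{j+1})\|_2\lesssim d^{0.707}.
\end{equation}
The last bound is the first one for the preceding cycle, since $0.7/0.99>0.707$.

\emph{Step 2: kinematics.} At idle points $\dd\ge m|\dot z|$. So the total length travelled by $z$ while idle is $O_1(d^{1.05})$. In the same way, the length travelled on $\{\delta>m\}$, where $\bar z=z_*$, has $L^1$ norm $\lesssim d^{1.05}$. On $\{0<\delta\le m\}$, \eqref{thin} and \eqref{energy} bound the $L^1$ norm of $r$ by $\lesssim d^{0.84}$.

At points taking part in a stroke, $\bar Y^0=\varrho e_\vt$ with $1-m\le\varrho\le1$. Hence
\[
\dd\ge\tfrac14|\dot z|\,|X-e_\vt|^2,\qquad|\dot z|\le2\,\dot z:e+C\dd .
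\]
By the second inequality and \eqref{energy}, the length travelled by $z$ in a stroke with travel $l$ is $O_1(\|l\|_\infty+d^{0.7})$. By the first inequality and Cauchy--Schwarz,
\begin{equation}\label{dir}
\int\big|\dot z-|\dot z|e_\vt\big|\,dt=O_1(d^{1.04})\ \text{ in strokes 1--3},\qquad O_1(d^{0.96})\ \text{ in stroke 4}.
\end{equation}
In particular, the components of $z|_S$ orthogonal to $e$ change by $O_1(d^{0.96})$ during the cycle. So $r^\sharp=r-1_Sr_ee$ satisfies, throughout the cycle,
\begin{equation}\label{sharp}
\|r^\sharp\|_{L^1(\Omega)}\lesssim d^{0.707}.
\end{equation}
Finally, $|q+r_n|\le C|z-z_*|^2$, so at all times in the cycle
\begin{equation}\label{depth}
q=-r_n+O_1(d^{1.04}).
\end{equation}

\emph{Step 3: stroke 1.} Write the length travelled by $z$ in this stroke as $s\omega\sqrt{1+\vt^2}\,\hat\xi$. Then $\hat\xi\ge0$ and $\|\hat\xi\|_1\lesssim1$. At the end $t'$ of the stroke, \eqref{energy}, \eqref{dir}, and \eqref{depth} give
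\begin{equation}\label{stroke1}
q(t')=d\,(\xi-\hat\xi)+O_1(d^{1.04}),\qquad r_e(t')=s\omega\hat\xi+O_1(d^{0.707}).
\end{equation}
Let $t^*$ be the time at which $\pi=\mu$, and let $\mathcal B=\{x\in S:q(t^*)>0\}$. The first relation in \eqref{stroke1} also holds at $t^*$, with the length travelled up to $t^*$, which is no larger. As $q\ge0$, we infer
\begin{equation}\label{hatxi}
(\hat\xi-\xi)_+=O_1(d^{0.04}),\qquad1_{S\setminus\mathcal B}\,|\hat\xi-\xi|=O_1(d^{0.04}).
\end{equation}
On $\mathcal B$ at time $t^*$ we have $|Y|\le1$ and $|\bar Y|=1+\mu$, so $|w|\ge\mu$. Integrate \eqref{Hdot} over $[t_{j+1},t^*]$ and use \eqref{sharp} and \eqref{hatxi}. This gives
\[
H(t^*)\le H(t_{j+1})+C\mu\sup_{[t_{j+1},t^*]}\|r-r(t_{j+1})\|_1\le C\mu s\,(1+\|\xi\|_1).
\]
By Chebyshev's inequality,
\begin{equation}\label{bad}
|\mathcal B|\le C\Lambda^{-3}(1+\|\xi\|_1).
\end{equation}

\emph{Step 4: strokes 2 and 3.} For $i=2,3$ let $\lan\cdot\ran_i$ be the mean with respect to the parameter in part (ii) of stroke $i$. Put $Q_2=Q$ and $Q_3=S$. By \eqref{energy}, $\|\lan g\ran_i\|_{L^1(Q_i)}\lesssim d^{1.4-0.68}=d^{0.72}$. Taylor expansion gives $g=\kappa r_e+e:Ar+O_1(d^{0.99})$. Hence
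\[
h_i=1_{Q_i}\big(\kappa\lan r_e\ran_i+e:A\lan r\ran_i\big)\quad\text{satisfies}\quad\|h_i\|_1\lesssim d^{0.72},\quad\|h_i\|_2\lesssim d^{0.7}.
\]
Set $\alpha=0.007\,(2/p-1)>0$. Interpolation between $L^1$ and $L^2$, together with \eqref{sharp}, gives $\|h_i\|_p+\|\lan r^\sharp\ran_i\|_p\lesssim sd^\alpha$. Now
\[
\mathcal K_{Q_i}\lan r_e\ran_i=h_i-1_{Q_i}\,e:A\lan r^\sharp\ran_i-1_{Q_i}\A(1_{S\setminus Q_i}\lan r_e\ran_i).
\]
The set $S\setminus Q$ is idle during stroke 2, so there $\lan r_e\ran_2$ is given by \eqref{stroke1}. Inverting $\mathcal K_{Q_i}$ in $L^p$, we get
\begin{equation}\label{sync}
1_Q\lan r_e\ran_2=-s\,\RR_Q(\omega\hat\xi)+O_1(sd^\alpha),\qquad\lan r_e\ran_3=O_1(sd^\alpha).
\end{equation}

Let $t''$ be the end of stroke 3. On $[t',t'']$ extend $\vt$ continuously, keeping it constant while a point is idle. Then $\vt(t')=\vt_1$ and $\vt(t'')=0$. By Step 2,
\[
r_n(t'')-r_n(t')=\int_{t'}^{t''}\vt\,(\dot\ell+\dot r_e)\,dt+O_1(d^{1.04}).
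\]
Integration by parts and \eqref{depth} give
\[
q(t'')=q(t')+\bar q+\vt_1r_e(t')+(\vt_2-\vt_1)\lan r_e\ran_2-\vt_2\lan r_e\ran_3+O_1(d^{1.04}).
\]
Inserting \eqref{stroke1} and \eqref{sync}, we obtain
\begin{equation}\label{stroke3}
q(t'')=q(t')+\bar q+d'\big(-a\hat\xi+\beta\RR_Q(\omega\hat\xi)+O_1(d^\alpha)\big).
\end{equation}

\emph{Step 5: stroke 4.} By \eqref{flow}, $\dot q=-|\dot z|\,Y:\hat z+\lambda|\dot z|$. The last term is nonnegative and vanishes where $q>0$. Thus $q$ is the reflection at $0$ of the path with the same initial value and with derivative $-|\dot z|\,Y:\hat z$. The reflection map is $2$-Lipschitz in the supremum norm \cite{Skorokhod}.

Where $\dot z\ne0$ we have $|Y|\ge1$, so $1-\varrho\le|w|$. It follows that
\[
|Y:\hat z-e_\vt:n|\le C(|w|+|r|+\ell).
\]
The variation of $L$ during this stroke is $\lesssim m$, so $\int\|\dot z\|_2\,dt\lesssim m$ by \eqref{rate}. Let $\mathsf L=O_1(d^{0.52})$ be the length travelled by $z$ in the stroke. Then
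\[
\int\!\!\int_S|\dot z|\,(|w|+|r|+\ell)\lesssim m\,d^{0.7}+d^{0.52}\|\mathsf L\|_1\lesssim d^{1.04}.
\]
Hence $q(t_j)=(q(t'')-(e_\vt:n)\mathsf L)_++O_1(d^{1.04})$. By \eqref{energy} and \eqref{dir},
\[
(e_\vt:n)\mathsf L=\vt_4\,(e_\vt:e)\mathsf L=\vt_4\big(l+O_1(d^{0.7})\big)=\bar q-d'b+O_1(d^{1.15}).
\]
Combining this with \eqref{stroke3} and \eqref{stroke1}, we arrive at
\begin{equation}\label{total}
\xi'=\Big(\frac d{d'}(\xi-\hat\xi)+b-a\hat\xi+\beta\RR_Q(\omega\hat\xi)\Big)_++O_1(d^\alpha).
\end{equation}

\emph{Step 6: conclusion.} Since $\|\hat\xi\|_1\lesssim1$, formula \eqref{total} gives
\[
\|q(t_j)\|_{L^1(S)}\le\|q(t_{j+1})\|_{L^1(S)}+Cd_j\Lambda_j^C.
\]
Summing over earlier cycles and using $q(0)=0$, we get $\|\xi_j\|_1\lesssim1$ for all $j$. As $d/d'=d^{0.01}$, the first term inside \eqref{total} is then $O_1(d^\alpha)$ and can be dropped.

Consequently $(\xi'-1)_+=O_1(d^\alpha)$ after a local step. A nonlocal step is preceded by a local one, so after a nonlocal step $\|\xi'\|_1\le C\Lambda^2$ by \eqref{hatxi}. Thus $\|\xi\|_1\le C\Lambda^2$ at the start of every cycle.

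If $\Phi_j$ is local, \eqref{bad} gives $|\mathcal B|\le C/\Lambda$. Both $\Phi_j(\xi)$ and $\Phi_j(\hat\xi)$ take values in $[0,1]$, so \eqref{real} follows from \eqref{hatxi} and \eqref{total}.

If $\Phi_j$ is nonlocal, then $(\xi-1)_+=O_1(d^\alpha)$, and \eqref{bad} gives $|\mathcal B|\le C\Lambda^{-3}$. By \eqref{hatxi} and the choice of $\omega$,
\[
\|\hat\xi-\xi\|_1+\|\omega\hat\xi-1_P\xi\|_1\le C\Lambda^{-3}.
\]
Since $|\beta|\,\|\RR_Q\|_{L^1\to L^1}\le\Lambda^2$, estimate \eqref{real} follows again from \eqref{total}.
\end{proof}

\section{The constitutive relation}\label{constitutive}

For a prescribed stress history $\sigma$, the constitutive relation is $\partial D(\dot z)+\partial F_0(z)\ni\sigma_{\rm dev}$, understood in the energetic sense.

\begin{theorem}[Non-uniqueness for $\rho=0$]\label{nonuniq}
Let $\rho=0$ and $D=R|\cdot|$.
\begin{itemize}
\item[\rm(a)] There is a $C^1$ stress history for which the constitutive relation has two different solutions with the same initial state.
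\item[\rm(b)] There are affine boundary displacements, of class $C^1$ in time, for which the quasi-static problem with $\GD=\partial\Omega$ and $f=0$ has two different solutions with the same initial state, for every $\nu\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Replace $\Omega=S$ by a single point of unit mass, and let all $\Phi_j$ be reversals. For (a) take $A=0$ and prescribe the stress $\bar Y+\zeta(\bar z)$. For (b) take $A=\C|_{\Rzd}$ and prescribe the strain $\Gamma=\bar z+\C^{-1}(\bar Y+\zeta(\bar z))$. The proof of Proposition \ref{prop} applies in both cases, with the terms off $S$ absent.

The initial condition entered that proof only through $H(0)=0$ and $q(0)=0$. The proof therefore also applies, for $j<J$, to solutions starting at $t_J$ with $|r(t_J)|\le Cd_J$ and $\xi_J\le1$.

Fix $j_1$ so that the errors in \eqref{real} for $j\ge j_1$ sum to less than $1/3$. For $\iota\in\{0,1\}$ and $J-j_1$ positive and even, start from
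\[
z(t_J)=(c_3-\iota d_J)\,\bar z(t_J)/|\bar z(t_J)| .
\]
Then $|r(t_J)|\le d_J+C\ell(t_J)^2\le Cd_J$. This state is stable because $|\bar Y(t_J)|=1-d_J^{0.35}$. A solution on $[t_J,t_{j_0}]$ exists by \cite[Thm.~3.2]{AMS}, whose proof is unchanged if $F_0$ is replaced by $F_0+\frac12Az:z$. The reversal is $1$-Lipschitz and exchanges $0$ and $1$, so $|\xi_{j_1}-\iota|<1/3$.

Extend these solutions by constants to $[0,t_J]$ and let $J\to\infty$. By \eqref{rate} a subsequence converges uniformly. The energy is continuous on $\{|z|\le c_3\}$, so the limit is an energetic solution, and it starts from $z_*$. The limits for $\iota=0$ and $\iota=1$ differ at $t_{j_1}$. This proves (a).

For (b), let $u(t,x)=\Gamma(t)x$ and let $z(t)$ be either of the two spatially constant solutions. The stress is constant in space and $\nabla z=0$. So equilibrium and the first-order stability condition hold for every $\nu\ge0$, and they imply stability by convexity. The energy balance is the pointwise one multiplied by $|\Omega|$.
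\end{proof}

\section{The evolution problem for $\rho=\nu=0$}\label{evolution}

\begin{theorem}[Non-existence for $\rho=\nu=0$]\label{nonex}
Let $\Omega$ be a smooth bounded domain, $\GD=\partial\Omega$, $\rho=\nu=0$, and $D=R|\cdot|$. For every choice of $\C,c_1,c_2,c_3,R$ there are $T>0$, data $\uD\in C^1([0,T];H^1(\Omega;\Rz^3))$ and $f\in W^{1,1}(0,T;L^2(\Omega;\Rz^3))$, and a stable initial state, for which no energetic solution exists on $[0,T']$ for any $T'\in(0,T]$.
\end{theorem}

We shall choose steps for which \eqref{real} cannot hold for all large $j$. They alternate between a bistable local map and a feedback that sets the means over smaller and smaller cells to $1/2$. We write $\lan\xi\ran_P$ for the mean of $\xi$ over $P$.

\begin{lemma}[Reading a mean value]\label{read}
There are disjoint cells $S_1,S_2$ and a constant $C$ with the following property. Let $P,Q$ be cells of level at least $k$, one in $S_1$ and the other in $S_2$. Then there is $\beta_{PQ}\in\Rz$ such that
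\[
\|\beta_{PQ}\RR_Q(1_P\xi)-\lan\xi\ran_P\|_{L^1(Q)}\le C2^{-k/4}|Q|\qquad\text{whenever }0\le\xi\le1\text{ on }P .
\]
\end{lemma}

\begin{proof}
A cell $Q$ of level $k$ lies in a box $B=I\times J$, where $I$ has length $l_1\asymp4^{-k}$ and $J$ is a square of side $l_2\asymp2^{-k}$. Moreover $|B\setminus Q|\le C16^{-k}|B|$.

Let $\theta$ be the compactly supported function with $\theta'=1_I-(l_1/l_2)1_{I'}$, where $I'$ is an adjacent interval of length $l_2$. Let $\chi$ be a cutoff in $J$ with a boundary layer of width comparable to $\sqrt{l_1l_2}$. The field $u=\sqrt2\,\theta(x_1)\chi(x_2,x_3)\mathbf b$ belongs to $H^1_0$, and $\|1_Be-\epsi(u)\|_2^2\le C\sqrt{l_1/l_2}\,|B|$. Hence
\begin{equation}\label{slab}
\lan\A1_Q,1_Q\ran\le C2^{-k/2}|Q| .
\end{equation}
It follows that
\begin{equation}\label{slab2}
\|\kappa\mathcal K_Q^{-1}1_Q-1_Q\|_2\le C\|\A1_Q\|_2\le C2^{-k/4}|Q|^{1/2}.
\end{equation}

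Let $G$ be the kernel of $\A$, which is symmetric. Suppose that $G$ vanishes at all pairs of distinct points of $S$. Then $\lan\A1_S,1_S\ran$ is the sum of the left sides of \eqref{slab} over the cells of level $k$. Letting $k\to\infty$, we see that it is zero. So $1_Se=\epsi(u)$ for some $u\in H^1_0$, which contradicts $\int_\Omega\epsi(u)=0$.

There are therefore disjoint cells $S_1,S_2$ such that $G$ is Lipschitz and $|G|$ is bounded away from zero on $S_1\times S_2$. Pick $x_P\in P$ and $x_Q\in Q$. On $Q$ we have
\[
\A(1_P\xi)=G(x_Q,x_P)\,|P|\,\big(\lan\xi\ran_P+O(2^{-k})\big).
\]
The claim follows from \eqref{slab2} with $\beta_{PQ}=\kappa/(G(x_Q,x_P)|P|)$.
\end{proof}

Let $V(\xi)=\min\{3\xi,\frac32(1-\xi)\}$ on $[0,1]$. For functions on $S_1$ put
\[
B_k(\xi)=\sum_P\Big|\int_P\big(\xi-\tfrac12\big)\Big| ,
\]
the sum being over the cells of level $k$ in $S_1$. Note that $B_k\le B_{k+1}$.

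\begin{lemma}[Balancing]\label{balance}
For all large $k$ there is a finite composition $\Sigma_k$ of steps with the following properties. It begins and ends with a local step, and no two consecutive steps are nonlocal. If $0\le\xi\le1$ on $S_1$, then $\xi^+=\Sigma_k(\xi)$ takes values in $[0,1]$, and
\[
B_k(\xi^+)\le\epsilon_k,\qquad\|\xi^+-\xi\|_{L^1(S_1)}\le B_k(\xi)+\epsilon_k,\qquad\int_{S_1}V(\xi^+)\le\int_{S_1}V(\xi)+\epsilon_k ,
\]
where $\epsilon_k=C2^{-k/8}$.
\end{lemma}

\begin{proof}
Let $\gamma=2^{k/8}$. Fix cells $P\subset S_1$ and $O\subset S_2$ of level $k$, and a cell $Q\subset P$ of level $2k$. Perform the following six steps, in which $a=1$, and $b=1$ unless stated otherwise.
\begin{enumerate}
\item A local step with $b=0$ on $O$.
\item A step with source $P$, target $O$, $\beta=\beta_{PO}$, and $b=0$ on $O$.
\item A reversal.
\item A step with source $O$, target $Q$, $\beta=-\gamma\beta_{OQ}$, and $b=1+\gamma/2$ on $Q$.
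\item A reversal.
\item A reversal.
\end{enumerate}
After the third step the state is $1-\xi$ on $S_1$. By Lemma \ref{read}, its mean over $O$ is then $\lan\xi\ran_P+O(2^{-k/4})$. The six steps therefore leave $\xi$ unchanged on $S_1\setminus Q$. On $Q$ they produce the \emph{ideal update}
\[
\min\big\{1,\big(\xi+\gamma(\tfrac12-\lan\xi\ran_P)\big)_+\big\},
\]
up to an $L^1$ error of at most $\epsilon|Q|$, where $\epsilon=C2^{-k/8}\ge1/\gamma$.

Do this in turn for the $N=16^k$ cells $Q_1,\dots,Q_N$ of level $2k$ in $P$. Let $\theta_i$ be the value of $\frac12-\lan\xi\ran_P$ before the $i$-th update, and $\theta_{N+1}$ its final value. Let $u_i$ be the change of $\lan\xi\ran_P$ caused by the $i$-th ideal update. This update moves all values in the same direction, so its $L^1$ size is $|u_i||P|$. Moreover $u_i\theta_i\ge0$ and $|u_i|\le\min\{1,\gamma|\theta_i|\}/N\le|\theta_i|$. Thus
\begin{equation}\label{theta}
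|\theta_{i+1}|\le|\theta_i|-|u_i|+\epsilon/N .
\end{equation}
In particular, the total $L^1$ change on $P$ is at most $(|\theta_1|+2\epsilon)|P|$.

Suppose that $\gamma|\theta_i|\ge1$ for all $i\le N$. Since $|\theta_{i+1}-\theta_i|\le2/N<1/\gamma$, the numbers $\theta_1,\dots,\theta_{N+1}$ have the same sign, say positive. All ideal updates then equal $1$, so $\theta_{N+1}\le-\frac12+\epsilon<0$. This is a contradiction.

Hence there is a first $i_0\le N$ with $|\theta_{i_0}|<1/\gamma$. By \eqref{theta}, $|\theta_{N+1}|\le2\epsilon$ and $\sum_{i\ge i_0}|u_i|\le2\epsilon$. For $i<i_0$ the ideal update equals $0$ or $1$, where $V$ vanishes. Since $V\ge0$ is $3$-Lipschitz, $\int_PV$ increases by at most $9\epsilon|P|$. Treating all cells $P\subset S_1$ of level $k$ in turn gives $\Sigma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
Let $U$ be the local step $\xi\mapsto(1-2\xi)_+$. Then $U^2(\xi)=\min\{1,(4\xi-1)_+\}$. This map has the fixed points $0,\frac13,1$ and moves all other values in $[0,1]$ away from $\frac13$. Therefore
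\begin{equation}\label{V}
V(U^2\xi)\le V(\xi)-|U^2\xi-\xi|\qquad\text{on }[0,1].
\end{equation}

For large $k$ let $\Psi_k=\Sigma_k\circ U^2$. Inductively, assign the steps of $\Psi_k$ to consecutive indices, so that
\[
\Psi_k=\Phi_{j_k}\circ\dots\circ\Phi_{j_k'-1},\qquad j_{k+1}-j_k'\ \text{ positive and even}.
\]
Let all other $\Phi_j$ be reversals. Take $j_k$ so large that two conditions hold. First, the steps of $\Psi_k$ have size at most $\Lambda_{j_k}$. Second, \eqref{real} implies
\[
\|\xi_{j_k}-\Psi_k(\xi_{j_k'})\|_1\le2^{-k}.
\]
This is possible because $\Psi_k$ consists of finitely many Lipschitz maps. Proposition \ref{prop} now provides the data.

Assume that a solution exists on some $[0,T']$. For large $k$ put $x_k=\Psi_k(\xi_{j_k'})|_{S_1}$; this function takes values in $[0,1]$. Below, norms are taken in $L^1(S_1)$, and $\eta_k$ denotes summable sequences.

Reversals are $1$-Lipschitz, and two of them give $\min\{\xi,1\}$. So \eqref{real} and $\sum1/\Lambda_j<\infty$ yield $\|\xi_{j_k'}-x_{k+1}\|\le\eta_k$. Apply Lemma \ref{balance} to $U^2\xi_{j_k'}$, and use \eqref{V} and $B_k\le B_{k+1}$. With $D_k=\|U^2x_{k+1}-x_{k+1}\|$ we obtain
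\begin{gather*}
B_k(x_k)\le\eta_k,\qquad\int_{S_1}V(x_k)\le\int_{S_1}V(x_{k+1})-D_k+\eta_k,\\
\|x_k-U^2x_{k+1}\|\le B_{k+1}(x_{k+1})+D_k+\eta_k .
\end{gather*}
Since $0\le V\le1$, the second inequality gives $\sum D_k<\infty$. The other two then give $\sum\|x_k-x_{k+1}\|<\infty$.

So $x_k$ converges in $L^1(S_1)$ to some $x_\infty$, and $U^2x_\infty=x_\infty$. For each fixed $i$ we have $B_i(x_k)\le B_k(x_k)\to0$. Hence $x_\infty$ has mean $\frac12$ on every cell in $S_1$. The cells generate the Borel sets of $S_1$, so $x_\infty=\frac12$ a.e. But $U^2(\frac12)=1$, a contradiction.
\end{proof}

\end{document}
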